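\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\lel}{\preccurlyeq}

\begin{document}

\title[Explosion by renormalization]{Explosion by renormalization for small random perturbations of a dissipative gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{singular stochastic partial differential equations, Wick renormalization, blow-up, metastability}

\begin{abstract}
We study the Wick renormalized perturbation, by space-time white noise, of a polynomial gradient system on the two-dimensional torus. The nonlinearity is strongly dissipative: without noise, all solutions are global and tend to zero uniformly in the initial datum. We prove that the perturbed system nevertheless explodes in finite time with positive probability, from every initial datum and however weak the noise is. Hence dissipativity does not imply global existence for subcritical singular equations. We also compute the probability of explosion within a fixed time, which at temperature $\ve\to0$ equals $\exp(-e^{(\pi+o(1))/\ve})$.
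\end{abstract}

\maketitle

\section{Introduction}

For $\ve\in(0,1]$, let $\Phi=(\Phi_1,\Phi_2)$ be the random field on $\T^2=(\R/2\pi\Z)^2$ which formally solves
\begin{equation}\label{SPDE}
\left\{\begin{array}{l}
\p_t\Phi_1=(\Delta-1)\Phi_1\;-:\!\Phi_1^3+2\Phi_1^3\Phi_2^2\!:+\;\sqrt{2\ve}\,\xi_1\\[2pt]
\p_t\Phi_2=(\Delta-1)\Phi_2\;-:\!\Phi_2^3+\Phi_1^4\Phi_2\!:+\;\sqrt{2\ve}\,\xi_2
\end{array}\right.
\end{equation}
where $\xi_1,\xi_2$ are independent space-time white noises and the colons denote Wick ordering. This is a random perturbation of the deterministic system
\begin{equation}\label{PDE}
\p_t\Phi=(\Delta-1)\Phi-F(\Phi),\qquad F=\nabla U,\qquad U(a,b)=\frac{a^4}4+\frac{b^4}4+\frac{a^4b^2}2 .
\end{equation}
The main feature of \eqref{PDE} is that it is strongly \emph{dissipative}, in the sense that
\begin{equation}\label{diss}
x\cdot F(x)\ge\tfrac12|x|^4\qquad\text{for all }x\in\R^2 .
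\end{equation}
Its potential has a single well, and every solution falls into it.

For renormalized equations, dissipativity is the usual source of global existence. In the scalar polynomial case on $\T^2$, condition \eqref{diss} yields global solutions and bounds which do not depend on the initial datum \cite{DD,MW,TW}. For the cubic nonlinearity this persists in dimension three and throughout the subcritical regime \cite{MW3,CMW}. A general result, which includes systems, is due to Chevyrev and Gubinelli \cite{CG}. It rests on the principle that noise is negligible where the solution is large, so that coercivity of the deterministic equation should rule out explosion. They prove this when the coercive nonlinearity is scale invariant. This leaves open whether the principle holds without scale invariance, even for polynomial gradient systems on $\T^2$ satisfying \eqref{diss}.

We show that it does not. The part of $F$ of highest degree vanishes on the coordinate axes, and along the first axis we have the following scenario.
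\begin{enumerate}
\item[i.] \emph{Screening}. Where $\Phi_1$ is close to a large value $a$, the field $\Phi_2$ is damped at rate $a^4$. It then fluctuates less than the free field used for the Wick ordering, and $:\!\Phi_2^2\!:$ is on average close to $-\frac\ve\pi\log a$. The force on $\Phi_1$ becomes $a^3(\frac{2\ve}\pi\log a-1)$, which points outwards beyond $a_c=e^{\pi/2\ve}$.
\item[ii.] \emph{Nucleation}. Below $a_c$ the system is stable. To escape, the noise has to build a droplet of height about $a_c$ and radius about $1/a_c$. This has probability roughly $\exp(-a_c^2)$.
\item[iii.] \emph{Explosion}. The droplet then follows a focusing heat equation, and its height doubles at summable time intervals.
\end{enumerate}

The mechanism in (i) is the radiative correction of Coleman and Weinberg \cite{CW}. The closest rigorous work is by Nagoji \cite{Na}, whose criterion shows that the Wick ordered Gibbs measure of potentials such as $U$ cannot be normalized. That is a static statement and does not imply explosion, since a diffusion with infinite reversible measure may well be global. Additive noise is known to cause explosion for some planar ordinary differential equations \cite{Sc}, but in finite dimensions this is impossible under \eqref{diss}. The rate in (ii) is also unusual. For the two-dimensional Allen--Cahn equation, renormalization leaves the large deviation rate function unchanged \cite{HW} and enters transition times only through the prefactor \cite{BDW}. When the deterministic equation itself blows up, the explosion time is of order $e^{c/\ve}$, with $c$ the height of a saddle point \cite{GSS}. Our system has no saddle point, and the relevant scale is doubly exponential.

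The main difficulty is that the noise cannot be treated as a lower order term, because it produces the force responsible for the explosion. We therefore prove a pathwise averaging principle which holds at all large amplitudes simultaneously. Its errors are small only in comparison with the current supremum of the solution, so we obtain the explosion by rescaling and a Liouville theorem, in the manner of \cite{PQS}.

In Section \ref{defs} we define solutions and state our results. Section \ref{eff} derives the effective equation for the first component, and Section \ref{expl} shows that a droplet explodes. Section \ref{nuc} bounds from below the probability of creating a droplet. The matching upper bound is proved in Section \ref{stab}. An appendix contains the Gaussian estimates.

\section{Definitions and results}\label{defs}

\subsection{The deterministic PDE}

Equation \eqref{PDE} is the gradient flow of
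$$
S(\Phi)=\int_{\T^2}\Big[\tfrac12|\nabla\Phi|^2+\tfrac12|\Phi|^2+U(\Phi)\Big].
$$
By \eqref{diss}, any solution satisfies $(\p_t-\Delta)|\Phi|^2\le-|\Phi|^4$. Thus all solutions with bounded initial data are global and obey $\|\Phi(t)\|_\infty\le t^{-1/2}$. In particular, the null function is the only equilibrium.

\subsection{Solutions of the renormalized equation}\label{sol}

We write $\cL=\p_t-\Delta+1$ and $P_t=e^{t(\Delta-1)}$, and denote by $\cC^\beta$ the H\"older--Besov spaces on $\T^2$. Let $Z=(X,Y)$ be the stationary solution of $\cL Z=\sqrt{2\ve}\,\xi$. Let $Z_\Lambda=(X_\Lambda,Y_\Lambda)=\Pi_\Lambda Z$ be its projection on the Fourier modes $|k|\le\Lambda$. Each component of $Z_\Lambda$ has variance
\begin{equation}\label{s}
s=s_\Lambda=\frac{\ve}{4\pi^2}\sum_{|k|\le\Lambda}\frac1{1+|k|^2}=\frac\ve{2\pi}\log\Lambda+O(\ve).
\end{equation}
Let $H_j$ be the Hermite polynomials with variance $s$. In particular
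$$
H_2(a)=a^2-s,\qquad H_3(a)=a^3-3sa,\qquad H_4(a)=a^4-6sa^2+3s^2\ge-6s^2 .
$$
For a multi-index $\alpha$ put $Z_\Lambda^{:\alpha:}=H_{\alpha_1}(X_\Lambda)H_{\alpha_2}(Y_\Lambda)$. We call a path $Z$ \emph{admissible} if, for all $|\alpha|\le5$ and $\beta>0$, these functions converge along dyadic $\Lambda$ in $\cC^{-\beta}$, locally uniformly in time. The limits are denoted by $Z^{:\alpha:}$. Almost every path is admissible, see Lemma \ref{wick}.

Following Da Prato and Debussche \cite{DD}, the solution of \eqref{SPDE} is $\Phi=Z+w$, where $w=(u,v)$ is the mild solution, with $h=0$, of
\begin{equation}\label{rem}
\cL w=-\sum_{|\alpha|\le5}\frac1{\alpha!}\,\p^\alpha F(w)\,Z^{:\alpha:}+h .
\end{equation}
We shall also use forces $h$ which are square integrable in time and smooth in space. The local theory of \eqref{rem} is a fixed point argument which uses neither the sign of $F$ nor the number of components \cite{DD,MW,TW}. It provides $\beta_0>0$ such that, for admissible $Z$ and $w(0)\in\cC^{-\beta_0}$:
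\begin{enumerate}
\item[i.] There is a unique solution on a maximal interval $[0,\tau)$. It belongs to $C((0,\tau);\cC^{3/2})$, and it is continuous on $[0,\tau)\times\T^2$ if $w(0)$ is continuous.
\item[ii.] The norms of $w(0)$, of $h$ and of the Wick powers determine a positive lower bound for $\tau$, and an upper bound for $\|w(t)\|_{C^1}$ at each small $t>0$.
\item[iii.] If $\tau<\infty$, then $\|w(t)\|_{\cC^{-\beta_0}}\to\infty$ as $t\nearrow\tau$. Hence also $\|w(t)\|_{L^p}\to\infty$ for $2/\beta_0\le p\le\infty$.
\end{enumerate}
When $h=0$ we write $\tau=\tau_\ve$ and call it the \emph{explosion time} of $\Phi$. By an \emph{initial datum} we mean an element $\Phi(0)$ of $\cC^{-\beta_0}$ which is either deterministic or a function of the noise before time zero.

\subsection{Cut-offs and shifts}

Put $R^\Lambda_\alpha=Z^{:\alpha:}-Z_\Lambda^{:\alpha:}$. The binomial formula for Hermite polynomials turns \eqref{rem}, for any $\Lambda$, into
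\begin{equation}\label{split}
\cL w=-F^\Lambda(Z_\Lambda+w)-\sum_{1\le|\alpha|\le5}\frac1{\alpha!}\,\p^\alpha F(w)\,R^\Lambda_\alpha+h,
\end{equation}
where
$$
F_1^\Lambda(a,b)=H_3(a)\,(1+2b^2-2s),\qquad F_2^\Lambda(a,b)=H_3(b)+H_4(a)\,b .
$$
The same formula gives the following \emph{shift property}. Let $g$ be continuous in time and smooth in space, with $\cL g=h$. If $Z$ is admissible, so is $Z+g$. Moreover, $w$ solves \eqref{rem} for the path $Z+g$ and no force if and only if $w+g$ solves \eqref{rem} for the path $Z$ and the force $h$.

\subsection{Main results}

Our first result says that the noise destroys global existence.

\begin{theorem}\label{thm1}
For every $\ve\in(0,1]$, every initial datum and every $T>0$ we have
$$
P(\tau_\ve\le T)>0 .
$$
\end{theorem}

The second one gives the size of this probability for weak noise. Here we start from the free field shifted by a fixed function.

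\begin{theorem}\label{thm2}
Let $\Phi(0)=Z(0)+w_0$, with $w_0$ continuous and independent of $\ve$. Then for every $T>0$
$$
\lim_{\ve\to0}\ \ve\log\log\frac1{P(\tau_\ve\le T)}=\pi .
$$
\end{theorem}

Finally, the system survives for a doubly exponential time.

\begin{theorem}\label{thm3}
For the initial data of Theorem \ref{thm2} and every $\delta>0$,
$$
\lim_{\ve\to0}P\Big(\tau_\ve>\exp\big(e^{(\pi-\delta)/\ve}\big)\Big)=1 .
$$
\end{theorem}

Theorem \ref{thm1} is proved in Section \ref{nuc}, and the proofs of the other two are completed in Section \ref{stab}. We expect that $\tau_\ve<\infty$ almost surely and that $\ve\log\log\tau_\ve\to\pi$ in probability, but we do not prove this. It would require an analysis of large solutions which change sign.

\section{The effective equation}\label{eff}

In this section we show that, when $u$ is large, it approximately solves a closed deterministic equation. For $m\ge0$ and $a\in\R$ define
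$$
\sigma(m)=\frac1{4\pi^2}\sum_{k\in\Z^2}\Big(\frac1{1+|k|^2}-\frac1{1+m+|k|^2}\Big),\qquad q(a)=2\ve\sigma(a^4)-1,\qquad f(a)=a^3q(a).
$$
Comparing a sum with an integral gives $\sigma'(m)=\frac1{4\pi(1+m)}+O((1+m)^{-3/2})$. Thus $q$ increases with $|a|$, and
\begin{equation}\label{q}
0<\sigma'(m)\le\frac C{1+m},\qquad\qquad q(a)=\frac{2\ve}\pi\log|a|-1+O(\ve)\quad\text{for }|a|\ge1 .
\end{equation}

Let $N$ be a large number, which will bound the amplitude of $u$. In Sections \ref{eff}--\ref{nuc} we take
$$
\Lambda=N^{200},\qquad \omega=(\log N)^2,\qquad \ell=2\pi/\lceil N^{3/2}\rceil,\qquad \theta_N=N^{-1.96}.
$$
We write $A\lel B$ if $A\le C(\log N)^CB$, with $C$ independent of $N$ and $\ve$. We divide $\T^2$ into a grid of squares $Q$ of side $\ell$, and $\langle\cdot\rangle_Q$ denotes the average over $Q$. For an integer $m\ge0$, let $Y^m$ be the stationary solution of
$$
(\cL+m)Y^m=\sqrt{2\ve}\,\Pi_\Lambda\xi_2 ,
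$$
and let $s^{(m)}$ be its variance. Thus $Y^0=Y_\Lambda$. Let $G_N$ be the event that $Z$ is admissible and, for all $t\in[0,1]$,
\begin{align}
\|R_\alpha^\Lambda(t)\|_{\cC^{-1/2}}&\le N^{-50}&&\text{for }|\alpha|\le5,\label{G1}\\
\|X_\Lambda(t)\|_\infty,\ \|Y^m(t)\|_\infty&\le\omega&&\text{for }0\le m\le N^4,\label{G2}\\
\big|\langle Y^m(t)^2\rangle_Q-s^{(m)}\big|&\le N^{-1/4}&&\text{for }N^{3.7}\le m\le N^4\text{ and all }Q.\label{G3}
\end{align}
By Lemma \ref{good}, $P(G_N^c)\le C/N$ uniformly in $\ve$. The arguments in the rest of this section and in the next one are deterministic. We abbreviate
$$
\varphi=X_\Lambda+u,\qquad\psi=Y_\Lambda+v .
$$
We first reduce \eqref{rem} to a classical equation and bound the second component.

\begin{lemma}\label{apriori}
Let $N$ be large and suppose that $G_N$ holds. Let $w$ solve \eqref{rem} on $[t_0,t_1]\subset(0,1]$, with $h=(h_1,0)$ and $|h_1|\le N^4$. Assume that $|u|\le N$ on this interval and that
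$$
\|v(t_0)\|_\infty\le(\log N)^3,\qquad\|\nabla w(t_0)\|_\infty\le N^4 .
$$
Then $w=\tilde w+z$ on $[t_0,t_1]$, where $z(t_0)=0$, $\|z(t)\|_{C^1}\le N^{-20}$, and $\tilde w=(\tilde u,\tilde v)$ solves
\begin{equation}\label{classical}
\cL\tilde w=-F^\Lambda(\varphi,\psi)+h .
\end{equation}
Moreover, on this interval,
\begin{equation}\label{bounds}
|v|\le\|v(t_0)\|_\infty+4\omega,\qquad|F_1^\Lambda(\varphi,\psi)|\lel(1+|u|)^3,\qquad|F_2^\Lambda(\varphi,\psi)|\lel N^4 .
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
z(t)=-\sum_{1\le|\alpha|\le5}\frac1{\alpha!}\int_{t_0}^tP_{t-r}\big[\p^\alpha F(w)R^\Lambda_\alpha\big](r)\,dr ,
$$
so that \eqref{classical} follows from \eqref{split}. We argue on the largest interval starting at $t_0$ on which $\|w\|_{C^1}\le N^5$. The polynomials $\p^\alpha F$ above have degree at most four, and multiplication is bounded from $C^1\times\cC^{-1/2}$ to $\cC^{-1/2}$. By \eqref{G1}, each bracket therefore has $\cC^{-1/2}$ norm at most $CN^{-30}$. Since $P_r$ maps $\cC^{-1/2}$ to $C^1$ with norm at most $Cr^{-4/5}$, the bound on $z$ follows.

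The second equation in \eqref{classical} reads
$$
\cL\tilde v=-\psi\,\big(\psi^2-3s+H_4(\varphi)\big),\qquad\psi=\tilde v+z_2+Y_\Lambda .
$$
Where $|\tilde v|\ge3\omega$, the function $\psi$ has the sign of $\tilde v$ and $|\psi|\ge\omega$. There the factor in parentheses is at least $\omega^2-3s-6s^2$, which is positive because $s\le C\log N$. The maximum principle gives $|\tilde v|\le\max\{\|v(t_0)\|_\infty,3\omega\}$. Hence $|\psi|\lel1$, and \eqref{bounds} follows.

Duhamel's formula for \eqref{classical} now gives $\|w\|_{C^1}\lel N^4$, so that $\|w\|_{C^1}\le N^5/2$. By continuity, the interval under consideration is all of $[t_0,t_1]$.
\end{proof}

The next proposition is the rigorous form of screening.

\begin{prop}\label{averaging}
In the setting of Lemma \ref{apriori}, suppose also that $h=0$ and $\|\nabla u(t_0)\|_\infty\le N^2$. Then for $t_0\le t'\le t\le t_1$ with $t-t'\le\theta_N$ we have
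\begin{equation}\label{mild}
\Big\|u(t)-e^{(t-t')\Delta}u(t')-\int_{t'}^te^{(t-r)\Delta}f(u(r))\,dr\Big\|_\infty\le N^{0.9}.
\end{equation}
\end{prop}

\begin{proof}
Write $(\p_t-\Delta)\tilde u=f(u)+E$, where $E=-F_1^\Lambda(\varphi,\psi)-\tilde u-f(u)$. By \eqref{q} and \eqref{bounds}, $|f(u)|+|E|\lel N^3$.

\emph{Step 1: $u$ is almost constant at scale $\ell$.} Duhamel's formula, started at the time $\max\{t_0,t-N^{-2}\}$, gives $\|\nabla\tilde u(t)\|_\infty\lel N^2$. Using it once more, for $r<t$ we get
$$
\|\tilde u(t)-\tilde u(r)\|_\infty\lel N^2\sqrt{t-r}+N^3(t-r).
$$
Therefore
\begin{equation}\label{osc}
|u(t,x)-u(r,y)|\lel N^{1/2}\qquad\text{if }|t-r|\le\ell^2\text{ and }|x-y|\le2\ell .
\end{equation}

\emph{Step 2: $E$ has small averages.} We claim that
\begin{equation}\label{avg}
|\langle E(t)\rangle_Q|\lel N^{2.85}\qquad\text{for all }Q\text{ and all }t\in[t_0+\ell^2,t_1].
\end{equation}
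Let $a$ be the value of $u(t)$ at the center of $Q$. If $|a|\le N^{0.95}$, then $|E(t)|\lel N^{2.85}$ on $Q$, by \eqref{bounds} and \eqref{osc}. So suppose that $|a|>N^{0.95}$, and let $m=\lfloor a^4\rfloor$. Then $\frac12N^{3.8}\le m\le N^4$. We compare $\psi$ with $Y^m$ through
$$
d=\tilde v-(Y^m-Y_\Lambda)=\psi-Y^m-z_2 .
$$
Notice that $A_0:=\sup|d|\lel1$. Since $\cL(Y^m-Y_\Lambda)=-mY^m$, the noise cancels in the equation for $d$:
$$
(\cL+m)d=\big(m-H_4(\varphi)\big)\psi-H_3(\psi)-mz_2 .
$$
Fix $y\in Q$ and consider the cylinder $[t-\ell^2,t]\times B_\ell(y)$. There \eqref{osc} gives $|\varphi-a|\lel N^{1/2}$, whence
$$
|H_4(\varphi)-m|\lel|a|^3N^{1/2}\lel mN^{-0.45}.
$$
So $|(\cL+m)d|\le mA_1$ in the cylinder, for some $A_1\lel N^{-0.45}$. The function
$$
B(r,x)=A_1+\frac{5A_0}{m\ell^2}+\frac{A_0}{\ell^2}\big(|x-y|^2+t-r\big)
$$
satisfies $(\cL+m)B\ge mA_1$, and $B\ge A_0$ on the parabolic boundary. By comparison, $|d(t,y)|\le B(t,y)$. As $m\ell^2\ge N^{0.8}$, we obtain
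$$
|\psi(t)-Y^m(t)|\lel N^{-0.45}\quad\text{on }Q .
$$
By the definition of $\sigma$ and by \eqref{q},
$$
s-s^{(m)}=\ve\sigma(m)+O(m\Lambda^{-2})=\ve\sigma(a^4)+O(1/m).
$$
Together with \eqref{G2} and \eqref{G3}, the last two displays yield
$$
\big|\langle1+2\psi(t)^2-2s\rangle_Q+q(a)\big|\lel N^{-1/4}.
$$
Finally, $|f'|\lel N^2$ on $[-N,N]$. Hence \eqref{osc} gives $|H_3(\varphi)-a^3|+|f(u)-f(a)|\lel N^{5/2}$ on $Q$. It follows that $|\langle E(t)\rangle_Q|\lel N^{2.75}$, and \eqref{avg} is proved.

\emph{Step 3: smoothing.} Let $p_\rho$ be the heat kernel at time $\rho$. Replacing $p_\rho(x-\cdot)$ by its average on each square changes it in $L^1$ by at most $C\ell\|\nabla p_\rho\|_{L^1}\le C\ell/\sqrt\rho$, by Poincar\'e's inequality. Thus \eqref{avg} implies
$$
\|e^{\rho\Delta}E(r)\|_\infty\lel N^{2.85}+N^3\ell/\sqrt\rho\qquad\text{for }r\ge t_0+\ell^2 .
$$
For earlier $r$ we use $|E|\lel N^3$. We conclude that
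$$
\Big\|\int_{t'}^te^{(t-r)\Delta}E(r)\,dr\Big\|_\infty\lel N^{2.85}\theta_N+N^3\ell\sqrt{\theta_N}+N^3\ell^2\lel N^{0.89}.
$$
Since $|u-\tilde u|\le N^{-20}$, this gives \eqref{mild} for large $N$.
\end{proof}

\section{Explosion of a droplet}\label{expl}

We say that $w=(u,v)$ is an \emph{$(L,\delta)$-droplet} if
\begin{gather*}
-L^{0.9}\le u\le L\ \text{ on }\T^2,\qquad u\ge L/4\ \text{ on }B_{L^{\delta-1}}(0),\\
\|\nabla u\|_\infty\le L^2,\qquad\|v\|_\infty\le(\log L)^3,\qquad\|\nabla v\|_\infty\le L^4 .
\end{gather*}
We shall need the following Liouville theorem of Bidaut-V\'eron \cite{BV}, see also \cite[Section 21]{QS}. If $1<p<n(n+2)/(n-1)^2$, then $\p_tV=\Delta V+V^p$ has no positive classical solution on $\R\times\R^n$. We use it for $n=2$ and $p=3$. Combined with the strong maximum principle and uniqueness of bounded solutions, it shows that the only bounded nonnegative solution of
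\begin{equation}\label{cubic}
\p_tV=\Delta V+V^3
\end{equation}
on $\R\times\R^2$ is $V=0$.

\begin{prop}\label{explosion}
For every $\delta\in(0,1)$ there is $L_0$ with the following property. Let $\ve\in(0,1]$ and $L\ge L_0$ satisfy $q(L)\ge\delta$, and suppose that $G_{2^kL}$ holds for all $k\ge1$. Suppose that $w(t_0)$ is an $(L,\delta)$-droplet for some $t_0\in(0,\frac12]$, and that $h=0$ after time $t_0$. Then $\tau\le t_0+1/L$.
\end{prop}

\begin{proof}
Let $N_k=2^kL$. For $k\ge1$, let $t_k$ be the first time after $t_0$ at which $\|u\|_\infty=N_k$, with $t_k=\infty$ if there is none. By Lemma \ref{apriori}, $w$ is bounded up to time $\min\{t_k,1\}$, so that $\tau>\min\{t_k,1\}$. We prove by induction on $k\ge1$ that
\begin{equation}\label{ind}
t_k\le t_{k-1}+\theta_{N_k},\qquad\qquad u\ge-5N_k^{0.9}\ \text{ on }[t_0,t_k].
\end{equation}
This suffices, because $\sum_{k\ge1}\theta_{N_k}\le1/L$ and $\|u(t_k)\|_\infty\to\infty$. The second assertion in \eqref{ind} holds for $k=0$ by hypothesis. Assume \eqref{ind} up to $k-1$, and write $N=N_k$.

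\emph{The lower bound.} As in \cite[Section 4]{GSS}, we keep the solution bounded on one side by means of a barrier which is constant in space. On $J=[t_{k-1},\min\{t_k,t_{k-1}+\theta_N\}]$ let $\bar u$ solve
$$
(\p_t-\Delta)\bar u=f(u),\qquad\bar u(t_{k-1})=u(t_{k-1}).
$$
By Proposition \ref{averaging}, $|u-\bar u|\le N^{0.9}$. Where $-N^{0.91}\le\bar u\le0$ we thus have $|f(u)|\le N^{2.8}$. The barrier
$$
-5N_{k-1}^{0.9}-1-2N^{2.8}(t-t_{k-1})
$$
starts below $\bar u$ and stays in $[-N^{0.91},0]$ on $J$, since $N^{2.8}\theta_N=N^{0.84}$. At a first contact point we would have $(\p_t-\Delta)\bar u\le-2N^{2.8}$, which is impossible. Hence $u\ge-(5\cdot2^{-0.9}+2)N^{0.9}\ge-5N^{0.9}$ on $J$.

\emph{The doubling time.} It remains to show that $t_k\le t_{k-1}+\theta_N$ once $L_0$ is large, uniformly in $k$ and $\ve$. Otherwise there is a sequence of solutions, indexed by $j$, with $L\to\infty$ and with $k$ and $\ve$ depending on $j$, for which
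$$
-5N^{0.9}\le u\le N\qquad\text{on }[t_0,t_{k-1}+\theta_N].
$$
Put $\lambda^{-2}=N^2q(N)$. Since $q(N)\ge\delta$, we have $\theta_N/\lambda^2\to\infty$. For a point $(t_*,x_*)$ to be chosen, let
$$
V_j(t,x)=N^{-1}u(t_*+\lambda^2t,\,x_*+\lambda x),\qquad x\in\R^2 .
$$
Then $-o(1)\le V_j\le1$. By \eqref{mild}, on time intervals of bounded length $V_j$ satisfies Duhamel's formula with an error at most $N^{-0.1}$ and with nonlinearity $f_j(a)=a^3q(Na)/q(N)$. By \eqref{q}, $|q(N)-q(Na)|\le C\ve\log(1/|a|)$ for $0<|a|\le1$. Also
$$
\frac\ve{q(N)}=\frac{1+1/q(N)}{2\sigma(N^4)}\le\frac{1+1/\delta}{2\sigma(N^4)}\longrightarrow0 .
$$
So $f_j(a)\to a^3$ uniformly on $[-1,1]$. The right hand side of Duhamel's formula is equicontinuous away from its starting time. Hence a subsequence of $(V_j)$ converges locally uniformly, in the interior of the limiting time interval, to a solution $0\le V\le1$ of \eqref{cubic}. After passing to a subsequence, one of two cases occurs.

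Suppose first that $k$ is constant, and take $(t_*,x_*)=(t_0,0)$. Then $V$ is defined for all $t>0$. We have $V_j(0,\cdot)\ge c:=2^{-k-2}$ on a ball of radius $L^{\delta-1}/\lambda\ge\sqrt\delta L^\delta\to\infty$. Duhamel's formula gives $V\ge c$ everywhere, and then $V(t,\cdot)\ge c^3(t-1)$. This contradicts $V\le1$.

Suppose now that $k\to\infty$. Take $t_*=t_{k-1}$, and $x_*$ such that $|u(t_*,x_*)|=N/2$. By the lower bound on $u$, we have $V_j(0,0)=\frac12$. Let $T_j=(t_*-t_0)/\lambda^2$, so that $\|V_j(-T_j)\|_\infty\le2^{-k}\to0$. If $T_j$ were bounded along a subsequence, Gronwall's inequality would give $V_j(0,0)\to0$. Hence $T_j\to\infty$. Thus $V$ is a bounded nonnegative solution of \eqref{cubic} on $\R\times\R^2$ with $V(0,0)=\frac12$, against the Liouville theorem.
\end{proof}

\section{Nucleation of a droplet}\label{nuc}

We now create a droplet with a deterministic force. Fix $\delta\in(0,\frac14)$, $K\ge1$ and $t'\in(0,\frac14]$. Let $0\le\chi\le1$ be a smooth function which equals one on $B_{L^{\delta-1}}(0)$, vanishes outside $B_{2L^{\delta-1}}(0)$ and satisfies $|\nabla\chi|\le2L^{1-\delta}$. Put $\eta=L^{-2-\delta}$ and $h=(h_1,0)$, where
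\begin{equation}\label{force}
h_1(t,x)=\frac L{2\eta}\,\chi(x)\,\mathbf 1_{[t',t'+\eta]}(t),\qquad\text{so that}\qquad\|h\|_{L^2}^2\le\pi L^{2+3\delta}.
\end{equation}

\begin{lemma}\label{create}
Let $L$ be large in terms of $\delta$ and $K$, and suppose that $G_{2L}$ holds. Let $w$ solve \eqref{rem} with the force \eqref{force}. If $\tau>t'$ and $\|w(t')\|_{C^1}\le K$, then $\tau>t'+\eta$ and $w(t'+\eta)$ is an $(L,\delta)$-droplet.
\end{lemma}

\begin{proof}
We apply Lemma \ref{apriori} from time $t'$ with $N=2L$, for as long as $t\le t'+\eta$ and $|u|\le2L$. Let $g_1(t)=\int_{t'}^tP_{t-r}h_1(r)\,dr$. Then $0\le g_1\le L/2$ and $|\nabla g_1|\le L^{2-\delta}$. Moreover
$$
\|g_1(t'+\eta)-L\chi/2\|_\infty\le CL\big(L^{1-\delta}\sqrt\eta+\eta\big)=o(L).
$$
By \eqref{classical} and \eqref{bounds}, once $\log L\ge K$,
$$
|u-g_1|\lel L^3\eta=L^{1-\delta},\qquad|\nabla(u-g_1)|\lel L^3\sqrt\eta=L^{2-\delta/2},\qquad|\nabla v|\lel L^4\sqrt\eta ,
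$$
and $|v|\le K+4\omega\le(\log L)^3$. In particular $|u|\le L$, so these estimates hold up to time $t'+\eta$. They give all the conditions for a droplet except the global lower bound on $u$.

Where $-L^{1/2}\le\tilde u\le0$, we have $(\p_t-\Delta)\tilde u\ge-L^2$, by \eqref{bounds} and because $h_1\ge0$. Hence $\tilde u$ stays above $-K-1-2L^2(t-t')\ge-K-2$. So $u\ge-L^{0.9}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the local theory we may choose $t'\le\min\{T/2,1/4\}$, and then $K$, such that
\begin{equation}\label{start}
P\big(\tau_\ve>t',\ \|w(t')\|_{C^1}\le K\big)\ge\tfrac34 .
\end{equation}
Take $L$ with $q(L)\ge\delta$. We also take it so large, in terms of $\delta$, $K$ and $T$, that Lemma \ref{create} and Proposition \ref{explosion} apply, that $\eta+1/L\le\min\{T/2,1/4\}$, and that $\sum_{k\ge1}P(G^c_{2^kL})\le\frac14$. Then the solution of \eqref{rem} with the force \eqref{force} explodes by time $T$ with probability at least $\frac12$.

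By the shift property, its explosion time is $\tau_\ve$ evaluated at the noise $\xi+h/\sqrt{2\ve}$. This shift does not change the initial datum. Its Cameron--Martin density has second moment $\exp(\|h\|_{L^2}^2/2\ve)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{lower}
P(\tau_\ve\le T)\ge\frac14\exp\Big(-\frac{\pi L^{2+3\delta}}{2\ve}\Big)>0 .\qedhere
\end{equation}
\end{proof}

For the initial data of Theorem \ref{thm2} we have $w(0)=w_0$, and the norms of the Wick powers are tight for $\ve\le1$. So $t'$ and $K$ in \eqref{start} can be chosen independently of $\ve$. By \eqref{q}, the choice $L=\exp((1+2\delta)\pi/2\ve)$ is then allowed for all small $\ve$. Inserting it in \eqref{lower} and letting $\delta\to0$, we obtain
\begin{equation}\label{limsup}
\limsup_{\ve\to0}\ \ve\log\log\frac1{P(\tau_\ve\le T)}\le\pi .
\end{equation}

\section{Asymptotic behavior of $\tau_\ve$ as $\ve\to0$}\label{stab}

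To bound the probability of explosion from above, we use a cut-off at which $F^\Lambda$ is still dissipative, in the spirit of Nelson's estimate \cite{Ne}. Fix $\delta\in(0,\frac14)$. In this section we set
$$
L=\exp\Big(\frac{(1-\delta)\pi}{2\ve}\Big),\qquad\Lambda=L^{2+\delta},\qquad\omega=(\log L)^2 ,
$$
and we fix an even integer $p\ge\max\{8/\delta,2/\beta_0\}$. Constants may depend on $\delta$ and $p$, and $\ve$ is small. By \eqref{s},
\begin{equation}\label{sub}
2s=(1+\delta/2)(1-\delta)+O(\ve)\le1-\delta/3 .
\end{equation}
Choose $\beta<1$ with $\beta(2+\delta)>2+\delta/2$. Let $\cA$ be the set of admissible paths on $[0,1]$ such that
$$
|Z_\Lambda|\le\omega,\qquad\qquad\sup_{t\in[0,1]}\|R^\Lambda_\alpha(t)\|_{\cC^{-\beta}}\le L^{-2-\delta/2}\quad\text{for }|\alpha|\le5 .
$$
Lemma \ref{wick} and the proof of Lemma \ref{good} show that $P(Z\in\cA)\to1$ as $\ve\to0$. On $\cA$, the system withstands even a very large force.

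\begin{prop}\label{energy}
Let $Z\in\cA$ and $\|h\|_{L^2([0,1]\times\T^2)}\le L^{1-\delta}$. Suppose that $w(0)$ is continuous and that $\|w(0)\|_{L^p}\le L^{1-\delta/2}$. Then the solution of \eqref{rem} exists on $[0,1]$, and $\|w(1)\|_{L^p}\le L^{1-2\delta/3}$.
\end{prop}

\begin{proof}
We use an $L^p$ estimate as in \cite{MW,TW}, but give the second component a small weight. Let $\gamma=\omega^{-3/2}$, $\Gamma=\operatorname{diag}(1,\gamma)$, $W=\Gamma w$ and $\rho=|W|$. Define
$$
y=\int\rho^p,\qquad D=\int\rho^{p-2}\big(|\nabla W|^2+\rho^2\big).
$$
Then $y\le D$. Ladyzhenskaya's inequality for $\rho^{p/2}$ gives
\begin{equation}\label{lady}
\int\rho^{2p}\le CyD .
\end{equation}
For positive times $w$ takes values in $\cC^{3/2}$ and $\p_tw$ in $\cC^{-1/2}$. So we may test \eqref{split} with $\rho^{p-2}\Gamma W$, which gives
\begin{equation}\label{test}
\frac{y'}p+D+\int\rho^{p-2}\,W\cdot\Gamma F^\Lambda(Z_\Lambda+w)\le\sum_{1\le|\alpha|\le5}|\langle R^\Lambda_\alpha,\Psi_\alpha\rangle|+\int\rho^{p-1}|h| ,
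\end{equation}
where $\Psi_\alpha=\rho^{p-2}\,W\cdot\Gamma\p^\alpha F(w)$. We estimate these terms for as long as $y\le L^{p-2}$.

\emph{The main term.} Write again $(\varphi,\psi)=Z_\Lambda+w$. We have $uH_3(\varphi)\ge u^4/2-C\omega^4$, and likewise for $vH_3(\psi)$. By \eqref{sub},
$$
uF_1^\Lambda\ge\frac\delta6u^4-C\omega^4v^2-C\omega^6 .
$$
Next, $0\le H_4(\varphi)+2\le C(u^4+\omega^4)$ and $v\psi\ge-\omega^2/4$. Therefore
$$
vF_2^\Lambda=vH_3(\psi)+\big(H_4(\varphi)+2\big)v\psi-2v\psi\ge\frac{v^4}4-C\omega^2u^4-C\omega^6 .
$$
Since $\gamma^2\omega^2\to0$, these two bounds give
\begin{equation}\label{coercive}
W\cdot\Gamma F^\Lambda=uF_1^\Lambda+\gamma^2vF_2^\Lambda\ge\frac\delta{12}u^4+\frac{\gamma^2}8v^4-C\omega^{11}\ge c\rho^4-C\omega^{11}.
\end{equation}

\emph{The high frequencies.} For $|\alpha|\ge1$ the degree of $\p^\alpha F$ is at most four, so
$$
|\Psi_\alpha|+|\nabla\Psi_\alpha|\le C\omega^C\rho^{p-2}(1+\rho)^4\big(\rho+|\nabla W|\big).
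$$
As $\beta<1$, the space $\cC^{-\beta}$ embeds in the dual of $W^{1,1}$. By the definition of $\cA$ and Young's inequality,
$$
\sum_\alpha|\langle R^\Lambda_\alpha,\Psi_\alpha\rangle|\le\frac D4+C\omega^CL^{-4-\delta}\int(1+\rho^{p+6}).
$$
Distinguishing the cases $\rho\le L$ and $\rho>L$, we see that $L^{-4}\rho^{p+6}\le\rho^{p+2}+L^{2-p}\rho^{2p}$. By \eqref{lady} and $y\le L^{p-2}$, we get
$$
\sum_\alpha|\langle R^\Lambda_\alpha,\Psi_\alpha\rangle|\le\frac D2+1+L^{-\delta/2}\int\rho^{p+2}.
$$

\emph{The force.} By H\"older's inequality, \eqref{lady} and $y\le D$,
$$
\int\rho^{2p-2}\le y^{2/p}\Big(\int\rho^{2p}\Big)^{1-2/p}\le Cy^{1-2/p}D .
$$
Hence $\int\rho^{p-1}|h|\le D/2+C\|h(t)\|_{L^2}^2\,y^{1-2/p}$.

We insert the three estimates in \eqref{test} and use $\int\rho^{p+2}\ge cy^{1+2/p}$. For $\zeta=(1+y)^{2/p}$ this yields
$$
\zeta'+c\zeta^2\le b(t):=C\omega^C+C\|h(t)\|_{L^2}^2,\qquad\int_0^1b\le CL^{2-2\delta}.
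$$
The function $\hat\zeta=\zeta-\int_0^tb$ satisfies $\hat\zeta'\le-c(\hat\zeta_+)^2$. Consequently
$$
\zeta(t)\le CL^{2-2\delta}+\min\{\zeta(0),1/ct\}.
$$
In particular $y\le CL^{p-p\delta/2}\le CL^{p-4}$, so the restriction $y\le L^{p-2}$ is never saturated. Thus $\|w\|_{L^p}$ stays bounded, and the solution exists on $[0,1]$. Finally, $\|w(1)\|_{L^p}\le\gamma^{-1}\zeta(1)^{1/2}\le L^{1-2\delta/3}$.
\end{proof}

\begin{remark}
Inequality \eqref{coercive} also holds with $s=0$, with $Z_\Lambda$ replaced by any bounded function and with $\omega$ a large upper bound for that function. By the maximum principle, \eqref{PDE} therefore remains global under every additive noise whose stochastic convolution is continuous.
\end{remark}

To pass from typical paths to all but very rare ones we use Gaussian isoperimetry, as in \cite{FO}. Borell's inequality \cite{Bo} states the following. If a set has probability at least $\frac12$ under a centered Gaussian measure, then its sum with the Cameron--Martin ball of radius $r$ has probability at least $1-e^{-r^2/2}$.

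\begin{lemma}\label{borell}
With probability at least $1-\exp(-L^{2-2\delta}/2)$ we can write $Z=Z'+g$ on $[0,1]$, where $Z'\in\cA$, the function $g$ has finitely many Fourier modes, and
$$
\|\cL g\|_{L^2([0,1]\times\T^2)}\le L^{1-\delta},\qquad\sup_{t\in[0,1]}\|g(t)\|_{L^p}\le CL^{1-\delta}.
$$
\end{lemma}

\begin{proof}
The Cameron--Martin norm associated with $Z$ on $[0,1]$ is given by
$$
\|g\|_*^2=\ve^{-1}\big(\|g(0)\|_{H^1}^2+\tfrac12\|\cL g\|_{L^2}^2\big).
$$
If $\|g\|_*\le L^{1-\delta}$, then both bounds hold, by the energy inequality for $\cL$ and the embedding $H^1\subset L^p$. Let $\pi_n=P(Z\in\cA\mid Z-\Pi_nZ)$. By backward martingale convergence and Kolmogorov's zero-one law, $\pi_n\to P(Z\in\cA)>\frac12$ almost surely. On the event $\{\pi_n\ge\frac12\}$ we apply Borell's inequality to the law of $\Pi_nZ$, which is independent of $Z-\Pi_nZ$. Letting $n\to\infty$ completes the proof.
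\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Suppose that the decomposition of Lemma \ref{borell} holds and that $\|w(0)\|_{L^p}\le\frac12L^{1-\delta/2}$. By the shift property, $w+g$ solves \eqref{rem} for the path $Z'$ and the force $\cL g$, and Proposition \ref{energy} applies to it. Hence $w$ exists on $[0,1]$, and
$$
\|w(1)\|_{L^p}\le L^{1-2\delta/3}+CL^{1-\delta}\le\tfrac12L^{1-\delta/2}.
$$
The datum $w_0$ satisfies the required bound for small $\ve$. Since $Z$ is stationary, we can iterate over unit intervals. For every integer $n\ge1$ we obtain
$$
P(\tau_\ve\le n)\le n\exp\big(-\tfrac12L^{2-2\delta}\big)=n\exp\Big(-\tfrac12e^{(1-\delta)^2\pi/\ve}\Big).
$$
As $\delta$ is arbitrary, this proves Theorem \ref{thm3}. Taking $n=\lceil T\rceil$ and recalling \eqref{limsup}, it also proves Theorem \ref{thm2}.
\end{proof}

\section{Appendix}

\subsection{Wick powers}

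The following estimate is standard. We include the argument because the exact rate is used in Section \ref{stab}.

\begin{lemma}\label{wick}
Let $0<\beta'<\beta<1$ and $|\alpha|\le5$. Uniformly in $\ve\le1$ and $\Lambda\ge1$,
$$
\mathbb E\sup_{t\in[0,1]}\|R^\Lambda_\alpha(t)\|_{\cC^{-\beta}}\le C\Lambda^{-\beta'}.
$$
\end{lemma}

\begin{proof}
Let $j=|\alpha|\ge1$ and $\langle k\rangle^2=1+|k|^2$. Denote by $\mathsf C$ and $\mathsf C_\Lambda$ the covariances of $X$ and $X_\Lambda$. Since $Z_\Lambda$ and $Z-Z_\Lambda$ are independent, $R^\Lambda_\alpha$ has covariance $\alpha!(\mathsf C^j-\mathsf C_\Lambda^j)$. At time separation $r$, the $k$-th Fourier coefficient of this function is a bounded multiple of
$$
\sum_{\substack{k_1+\dots+k_j=k\\ \max_i|k_i|>\Lambda}}\ \prod_{i=1}^j\frac{e^{-r\langle k_i\rangle^2}}{\langle k_i\rangle^2}.
$$
Fix $\kappa>0$ with $\beta'+5\kappa<\beta$. We have $1-\prod_ie^{-r\langle k_i\rangle^2}\le Cr^\kappa\prod_i\langle k_i\rangle^{2\kappa}$. For $a,b>0$ with $a+b<2$,
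$$
\sum_l\langle l\rangle^{a-2}\langle k-l\rangle^{b-2}\le C\langle k\rangle^{a+b-2},\qquad\sum_{|l|>\Lambda}\langle l\rangle^{a-2}\langle k-l\rangle^{b-2}\le C(\Lambda+|k|)^{a+b-2}.
$$
Hence the Littlewood--Paley block of $R^\Lambda_\alpha$ at frequency $2^n$ has, at each point, variance at most
$$
C2^{2n}(\Lambda+2^n)^{10\kappa-2}\le C2^{2n(\beta'+5\kappa)}\Lambda^{-2\beta'}.
$$
Its time increments obey the same bound with an extra factor $r^\kappa$. Gaussian hypercontractivity and Kolmogorov's criterion in Besov spaces give the result, see \cite{MWX}.
\end{proof}

In this computation $Z^{:\alpha:}$ can be defined directly as a multiple Wiener integral. Summing the estimate over dyadic $\Lambda$ then shows that almost every path is admissible.

\subsection{The events $G_N$}

\begin{lemma}\label{good}
Uniformly in $\ve\le1$, we have $P(G_N^c)\le C/N$.
\end{lemma}

\begin{proof}
For \eqref{G1}, use Markov's inequality and Lemma \ref{wick} with $\beta=\frac12$ and $\beta'=\frac13$.

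At a fixed point, $X_\Lambda$ and $Y^m$ are centered Gaussian variables with variance at most $C\log N$. They exceed $\omega/2$ in absolute value with probability at most $2\exp(-c(\log N)^3)$.

Let $\mathsf C_m$ be the spatial covariance of $Y^m$. For fixed $t$, $Q$ and $m\ge N^{3.7}$, the variable in \eqref{G3} belongs to the second Wiener chaos. Its variance is
$$
\frac2{\ell^4}\int_Q\int_Q\mathsf C_m(x-y)^2\,dx\,dy\le\frac C{\ell^2}\sum_k\frac1{(1+m+|k|^2)^2}\le\frac C{\ell^2m}\le CN^{-0.7}.
$$
By hypercontractivity, it exceeds $\frac12N^{-1/4}$ in absolute value with probability smaller than any power of $1/N$.

Each of these fields is a sum of at most $C\Lambda^2$ Ornstein--Uhlenbeck modes with rates at most $2\Lambda^2$. By Kolmogorov's criterion and Markov's inequality, outside an event of probability $1/N$ all of them have $\frac14$-H\"older norm at most $N^C$ on $[0,1]\times\T^2$. It is therefore enough to check \eqref{G2} and \eqref{G3}, with halved right hand sides, on a net whose size is polynomial in $N$. A union bound finishes the proof.
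\end{proof}

\end{document}
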